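\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{A short proof that one variable equations in the free group are solvable in cubic time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for one variable equations in the free group}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Combinatorics on words}
\keywords{Word equations, free group, one variable equations, bounded cancellation}

\nolinenumbers
\hideLIPIcs

\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ocomp}{\mathcal O}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Pairs}{\mathcal P}

\begin{document}
\maketitle

\begin{abstract}
An equation with one variable in a free group is a word over the generators, a variable $X$ and their inverses;
its solutions are the values of $X$ for which this word becomes trivial.
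Ferens and Je\.z proved that an equation of length $n$ with $m$ occurrences of $X$ can be solved in time $\Ocomp(n^2m)$
and that its solutions form $\Ocomp(n^2)$ sets $\{\alpha w^k \beta : k \in \mathbb Z\}$.
Their proof is a long case analysis of words with two integer parameters.
We give a short, self-contained proof of the same theorem.
A bounded cancellation argument in the Cayley tree shows that one of the two parameters can be read off a single coefficient of the equation.
The other is found by one pass with a stack, and the candidates are counted by adding up lengths of coefficients.
\end{abstract}

\section{Introduction}

\subparagraph{Word equations in the free group}
Makanin~\cite{Makanin} proved that satisfiability of equations in a free group is decidable,
and Razborov~\cite{Razborov} described their solution sets, which in general are very complicated.
With one variable they are not.
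Lyndon~\cite{Lyndon} described them by finitely many words with integer parameters in the exponents.
That one parameter per word suffices was announced by Lorents~\cite{Lorents} and claimed by Appel~\cite{Appel}, whose argument has a gap;
Chiswell and Remeslennikov~\cite{CR} gave a complete proof, which does not provide an algorithm.
Ould Houcine~\cite{OH} showed that this description holds in a non-abelian torsion-free hyperbolic group
exactly when all its two-generator subgroups are free.

Building on~\cite{GM}, Bormotov, Gilman and Myasnikov~\cite{BGM} computed the solution set in polynomial time, with a large exponent.
Ferens and Je\.z~\cite{FJ} reduced the time to cubic and bounded the number of parametric words by a quadratic function.
We know of no other proof of these two bounds.

\subparagraph{Our results and proof outline}
We give a new proof of their theorem.

\begin{theorem}[Ferens and Je\.z~\cite{FJ}]\label{thm:main}
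The solution set of a one variable equation in a free group, of length $n$ and with $m$ occurrences of the variable,
is a union of $\Ocomp(n^2)$ sets of the form $\{\alpha w^k \beta : k \in \mathbb Z\}$.
These sets can be computed in time $\Ocomp(n^2m)$.
\end{theorem}

The conventions are those of~\cite{FJ}.
The equation does not reduce to $1 = 1$, the word $w$ may be empty,
and arithmetic on $\Ocomp(\log n)$-bit integers takes constant time.
Each output word is given by $\Ocomp(1)$ references to subwords of stored words or of their powers.

The proof has three steps.
\begin{enumerate}
\item Every solution is a prefix of $\rho$ followed by the inverse of a prefix of $\sigma$,
where $(\rho,\sigma)$ is one of $\Ocomp(m)$ pairs of eventually periodic infinite words (Lemma~\ref{lem:superset}).
\item One of these two prefixes is short or ends close to the place where \emph{some coefficient of the equation}, or its inverse,
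branches off $\rho$ or $\sigma$, respectively (Lemma~\ref{lem:anchor}).
\item Once this prefix is fixed, the other one is either not much longer, or it is found by solving an equation with one integer parameter (Lemma~\ref{lem:one}).
Each candidate of the latter kind is charged to a coefficient (Lemma~\ref{lem:count}).
\end{enumerate}

The simplification comes from the second step and from the charging argument that it makes possible.
In~\cite{FJ} a word $\alpha u^I v^J \beta$ is substituted for the variable,
and the analysis follows how the powers in the resulting word merge when $I$, $J$ or $I+J$ is fixed.
It treats conjugate and non-conjugate $u, v$ separately,
and it relies on a decomposition of maximal powers and on square-root bounds for the number of different exponents.
None of this is needed here: we never reduce a word with two parameters, and one argument covers conjugate and non-conjugate periods.
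The only result that we quote, apart from basic properties of free groups and trees, is the periodicity lemma of Fine and Wilf.

\subparagraph{Connection to earlier arguments}
The first step is a version of the supersets of~\cite{Lyndon,Appel,BGM,FJ}, with a shorter proof.
Lemma~\ref{lem:chain} is the cancellation principle used in those papers and attributed to Nielsen;
we phrase it in terms of projections, in the spirit of~\cite{BBF}.
Lemma~\ref{lem:bcc} is a case of Cooper's bounded cancellation lemma~\cite{Cooper} with a linear constant, cf.~\cite{BFH},
and its proof by Stallings folds~\cite{Stallings} is standard.
Collecting the powers in a word with one parameter is done in~\cite{BGM,FJ}.
From~\cite{FJ} we also take the overall plan of testing $\Ocomp(n^2)$ candidates, each in time $\Ocomp(m)$, by longest common prefix queries.

\section{Definitions and preliminaries}

\subsection{Notions}

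\subparagraph{Free group}
The elements of the free group $F$ are identified with reduced words, whose letters are the generators and their inverses.
The empty word is $1$, and $|g|$ is the length of $g$.
Products are taken in $F$; we write $g \circ h$ for a product in which nothing cancels.
A word $w \neq 1$ is \emph{cyclically reduced} if nothing cancels in $ww$, and \emph{primitive} if it is not a proper power.
Every $g \neq 1$ has the form $h \circ w \circ h\inv$ with $w$ cyclically reduced.
By $\lcp$ we denote the length of the longest common prefix.

In linear time we move everything to one side of the equation and reduce it cyclically.
If the variable disappears, there is nothing to solve. Otherwise the equation becomes
\begin{equation}\label{eq:main}
X^{e_1} u_1 X^{e_2} u_2 \cdots X^{e_m} u_m = 1 \enspace ,
\end{equation}
where $e_k = \pm 1$, indices are read modulo $m$, and $u_k \neq 1$ whenever $e_k \neq e_{k+1}$.
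The $u_k$ are the \emph{coefficients}, and $n = m + \sum_k |u_k|$.
Negating all $e_k$ gives the \emph{mirror equation}, whose solutions are the inverses of the solutions of~\eqref{eq:main}.

\subparagraph{The Cayley tree}
The tree $T$ has vertex set $F$, and for each letter $a$ the edge from $g$ to $ga$ is labelled $a$.
The group $F$ acts on $T$ by left multiplication, preserving the labels.
The path between $g$ and $h$ is denoted by $[g,h]$; thus $[1,x]$ consists of the prefixes of $x$.

The \emph{projection} $\pi_C(z)$ of a vertex $z$ on a subtree $C$ is the vertex of $C$ nearest to $z$.
It lies on every path from $z$ to $C$, and the path $[z,\pi_C(z)]$ uses no edge of $C$.
Projection does not increase distances.
For a subtree $C'$, the set $\pi_C(C')$ equals $C \cap C'$ if this is non-empty, and is a single vertex otherwise.

A solution $x$ of~\eqref{eq:main} defines a closed walk in $T$ that spells $x^{e_1}u_1 \cdots x^{e_m}u_m$.
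The $k$-th \emph{occurrence} of $x$ in this walk traverses a path $g_k[1,x]$, forwards if $e_k = 1$ and backwards if $e_k = -1$.

\subsection{Chains of subtrees}

Each of the three steps of the proof uses the following lemma once.

\begin{lemma}\label{lem:chain}
Let $r \geq 1$ and let $C_0, \ldots, C_{r+1}$ be subtrees with $C_0 \cap C_{r+1} \neq \emptyset$.
Then for some $1 \leq j \leq r$ the projections of $C_{j-1}$ and $C_{j+1}$ on $C_j$ intersect.
In particular, in a cyclic sequence of subtrees there is one on which the projections of its two neighbours intersect.
\end{lemma}
\begin{proof}
Suppose not. Then for each $j$ some edge $f_j$ of $C_j$ separates the two projections, and hence separates $C_{j-1}$ from $C_{j+1}$.
Let $H_j$ be the component of $T - f_j$ that contains $C_{j+1}$.
For $j < r$ the subtree $H_{j+1}$ is disjoint from $C_j$, so it avoids $f_j$,
and it contains an end of $f_{j+1}$, which lies in $C_{j+1} \subseteq H_j$.
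Hence $H_{j+1} \subseteq H_j$.
So $C_{r+1} \subseteq H_1$, whereas $C_0$ is disjoint from $H_1$, a contradiction.
For the last claim, go twice around the cycle.
\end{proof}

\section{Word combinatorics}

\subsection{Periods, axes, lassos}

For $g \neq 1$ the reduced words $g, g^2, g^3, \ldots$ converge to an infinite reduced word $g^\omega$; we put $g^{-\omega} = (g\inv)^\omega$.
Let $w$ be primitive and cyclically reduced.
The prefixes of $w^\omega$ and $w^{-\omega}$ form a bi-infinite path $A_w$ in $T$.
Its translates $gA_w$ are called \emph{axes} of \emph{period} $|w|$.
The signed position of $\pi_{A_w}(g)$ on $A_w$ is
\[
\pos_w(g) = \lcp(g,w^\omega) - \lcp(g,w^{-\omega}) \enspace ,
\]
and $\pos_w(w^i g) = i|w| + \pos_w(g)$.

A \emph{lasso} is an infinite reduced word $\rho = \alpha \circ w^\omega$ with $w$ as above.
We always take $\alpha$ shortest possible and call $|\alpha| + |w|$ the \emph{size} of $\rho$.
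The prefix of $\rho$ of length $s$ is denoted by $\rho[s]$.
For $s \geq |\alpha|$ it lies on $\alpha A_w$, the \emph{axis of $\rho$}.
The word $g^\omega$ is a lasso of size at most $|g|$,
and the reduced form $g\rho$ of a product is a lasso whose size exceeds that of $\rho$ by at most $|g|$.
For a finite or infinite reduced word $z$ we have:
\begin{equation}\label{eq:prefix}
\text{if $p$ is a prefix of $z$, then $gp$ is a prefix of $g$ or of $gz$.}
\end{equation}

The periodicity lemma~\cite{FW} states that a word with periods $i$ and $j$ and of length at least $i+j$ has period $\gcd(i,j)$.
We use it through the following standard facts.

\begin{lemma}\label{lem:axes}
\begin{enumerate}[(a)]
\item $gA_w = A_w$ if and only if $g \in \gen w$.
\item If two different axes have periods at most $\ell$, then the projection of one on the other has diameter less than $2\ell$.
\item An element $g \neq 1$ preserves at most one axis.
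\item Two lassos of size at most $\ell$ with a common prefix of length $3\ell$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $g$ reflected $A_w$, it would have order two. So an element preserving $A_w$ shifts it and preserves its labels.
As $w$ is primitive, the shift is a multiple of $|w|$. The converse is clear.

(b) Otherwise the axes share $2\ell$ edges. By the periodicity lemma the common segment has a period dividing both periods.
Both axes spell the periodic extension of this segment, so they coincide.

(c) Otherwise $g$ preserves the projection of one axis on another.
This set is finite by~(b), but all orbits of $g$ are infinite.

(d) Their axes share $2\ell$ edges, so they coincide, and the lassos follow them in the same direction.
\end{proof}

\subsection{Bounded cancellation}

In a \emph{labelled graph} each oriented edge $f$ carries a letter, and the reverse edge $\bar f$ carries the inverse letter.
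A walk is \emph{reduced} if it has no subwalk $f \bar f$. The word that it spells need not be reduced.

\begin{lemma}[cf.~\cite{Cooper,BFH}]\label{lem:bcc}
Let $\Theta$ be a connected labelled graph with $L$ edges and $L-1$ vertices,
whose closed walks at some vertex spell a non-cyclic subgroup of $F$.
If a walk in $T$ spells the same word as a reduced walk $\gamma$ in $\Theta$,
then all its vertices are within distance $L$ of the path between its ends.
\end{lemma}
\begin{proof}
We use induction on $L$.
If no two oriented edges have the same origin and label, then $\gamma$ spells a reduced word and the claim is trivial.
Otherwise let $f_1 \neq f_2$ be such edges, and let $o_1, o_2$ be their ends.
If $o_1 = o_2$, then deleting $f_2$ does not change the subgroup and leaves a graph with a single cycle, so the subgroup is cyclic.
Hence $o_1 \neq o_2$, and identifying $f_1$ with $f_2$ gives a graph $\Theta'$ that satisfies the assumptions with $L-1$ in place of $L$.

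The image of $\gamma$ in $\Theta'$ backtracks only at the subwalks $\bar f_1 f_2$ and $\bar f_2 f_1$, which do not overlap. Remove them all.
We claim that the result is reduced.
Consider one of them with its neighbouring edges, say $f \bar f_1 f_2 f'$.
Since $\gamma$ is reduced and $o_1 \neq o_2$, we have $f \notin \{f_1,f_2\}$ and $f' \notin \{\bar f_1, \bar f_2\}$.
So $f$ and $f'$ are not removed.
The edges $\bar f$ and $f'$ have different origins $o_1, o_2$ and are not $\bar f_1, \bar f_2$, so they remain different in $\Theta'$.
This proves the claim.

In $T$, the removal keeps the ends of the walk, and each vertex of the old walk is within distance $1$ of the new one.
Apply the induction hypothesis to the new walk.
\end{proof}

\section{Data structure}\label{sec:data}

Suppose that we are given lassos of total size $\Ocomp(n)$; they are supplied by Lemma~\ref{lem:superset}.
The \emph{base words} are all $u_k^{\pm1}$ and, for each given lasso $\alpha w^\omega$, the words $\alpha^{\pm 1}$ and $w^{\pm\omega}$.
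Together they have $\Ocomp(n)$ different suffixes.
We tabulate $\lcp$ for all pairs of these suffixes in time $\Ocomp(n^2)$.
An entry is $0$ unless the two suffixes begin with the same letter, in which case it is one more than the entry obtained by deleting this letter from both.
We follow these dependencies until we reach a known entry or close a cycle, and in the latter case the entries are infinite.

A \emph{piece} is a finite subword of a base word, given by its starting position and its length.
The inverse of a piece is a piece, and both the inverse and the $\lcp$ of two pieces are computed in constant time.
A prefix of a given lasso is a product of two pieces.

\begin{lemma}\label{lem:stack}
A reduced word $g$, stored as a list of pieces, can be multiplied on the right by a piece in amortised constant time.
For a fixed base word $w^\omega$ we can also maintain $|g|$ and $\pos_w(g)$, and test whether $g \in \gen w$, in constant time per operation.
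In particular, a product of $\Ocomp(1)$ pieces can be tested as a solution of~\eqref{eq:main} in time $\Ocomp(m)$.
\end{lemma}
\begin{proof}
One $\lcp$ query gives the cancellation between the last piece of $g$ and the new piece, and we shorten both.
If the former is used up, we delete it and repeat. Finally we append what is left of the latter.
Every repetition is paid for by a deleted piece.

We maintain $|g|$ and the two numbers $\lcp(g,w^{\pm\omega})$.
When $g$ is shortened, they are capped at the new length.
When a piece is appended, a number that was equal to $|g|$ is updated by one query.
We have $g \in \gen w$ if and only if $|\pos_w(g)| = |g|$ and $|w|$ divides $|g|$.
Testing a solution amounts to multiplying $\Ocomp(m)$ pieces.
\end{proof}

\section{Superset of solutions}

For a pair of lassos let $\ell(\rho,\sigma)$ be the larger of their sizes.

\begin{lemma}[cf.~\cite{BGM,FJ}]\label{lem:superset}
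From the coefficients of~\eqref{eq:main} we can compute in time $\Ocomp(n^2)$ a set $\Pairs$ of $\Ocomp(m)$ different pairs of lassos,
closed under swapping the components, such that
\begin{equation}\label{eq:sum}
\sum_{(\rho,\sigma) \in \Pairs} \ell(\rho,\sigma) = \Ocomp(n)
\end{equation}
and every solution has the form $\rho[s] \circ \sigma[t]\inv$ with $(\rho,\sigma) \in \Pairs$ and $s,t \geq 0$.
\end{lemma}

The lassos arise because a word that overlaps its own translate is periodic.

\begin{lemma}\label{lem:overlap}
If $g \neq 1$ and $p \in [1,x] \cap g[1,x]$, then $p$ is a prefix of $g$, $g^\omega$ or $g^{-\omega}$.
\end{lemma}
\begin{proof}
First, if $h \neq 1$ and $q$ is a prefix of $hq$, then $q$ is a prefix of $h^\omega$.
Indeed, $hq = q \circ r$ with $r \neq 1$, and for $i \geq 1$ the word $r^i$ begins with the same letter as $r$.
So $q$ is a prefix of all the words $h^i q = q r^i$, which converge to $h^\omega$.

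Now $p$ and $g\inv p$ are both prefixes of $x$.
If $p$ is the shorter one, it is a prefix of $g^{-\omega}$.
Otherwise $g\inv p$ is a prefix of $g^\omega$, and~\eqref{eq:prefix} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:superset}]
For an index $k$ put $c = u_{k-1}\inv$ and $d = u_k$, and let $R_k$ consist of the words
\[
c^{\pm1},\ d^{\pm1},\ cd,\ dc, \qquad
c^{\pm\omega},\ d^{\pm\omega},\ c\,d^{\pm\omega},\ d\,c^{\pm\omega},\ (cd)^{\pm\omega},\ (dc)^{\pm\omega} \enspace .
\]
We omit those that are undefined, and extend each finite word to a lasso by repeating its last letter (a fixed letter, if it is empty).
The sizes are at most $|u_{k-1}| + |u_k| + 1$.
Let $\Pairs = \bigcup_k R_k \times R_k$. Then~\eqref{eq:sum} holds,
and naive methods compute the lassos and remove repeated pairs in time $\Ocomp(n^2)$.

Let $x$ be a solution.
By Lemma~\ref{lem:chain}, for some $k$ the projections of occurrences $k-1$ and $k+1$ on occurrence $k$ share a vertex.
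The claim is symmetric in $x$ and $x\inv$, so by passing to the mirror equation we may assume that $e_k = 1$.
Translate occurrence $k$ to $[1,x]$, call the shared vertex $p$, and write $x = p \circ y\inv$.
We show that, possibly after changing this factorisation, $p$ and $y$ are prefixes of words in $R_k$.

Occurrence $k-1$ is either $c[1,x]$ with $c \neq 1$, or $c[1,x\inv]$.
The vertex $p$ lies on a path from $1$ to this occurrence, so it lies on $[1,c]$ or on the occurrence itself.
By Lemma~\ref{lem:overlap}, either $p$ is a prefix of $c$ or $c^{\pm\omega}$, or $c\inv p$ is a prefix of $x\inv = y \circ p\inv$.

Suppose that in the latter case $c\inv p$ is longer than $y$.
Then $c\inv p = y \circ r\inv$, where $p = p' \circ r$ and $r \neq 1$, and so $c = p' r r y\inv$.
Writing $r = h \circ r_0 \circ h\inv$ with $r_0$ cyclically reduced, we get
\[
c = p' \circ h \circ r_0 \circ r_0 \circ h\inv \circ y\inv
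\qquad\text{and}\qquad
x = (p' \circ h \circ r_0) \circ (y \circ h)\inv \enspace .
\]
Here $p'hr_0$ is a prefix of $c$ and $yh$ is a prefix of $c\inv$, and we are done.

The same reasoning applies to occurrence $k+1$, with $y, d, x\inv$ in place of $p, c, x$. So we may assume that
\begin{itemize}
\item $p$ is a prefix of $c$ or $c^{\pm\omega}$, or $p \in c[1,y]$; and
\item $y$ is a prefix of $d$ or $d^{\pm\omega}$, or $y \in d[1,p]$.
\end{itemize}
If the first alternative holds in at least one of the two lines, we are done by~\eqref{eq:prefix}.
So let $p \in c[1,y]$ and $y \in d[1,p]$.
Then $[1,y] \subseteq [1,d] \cup d[1,p]$, and hence $p \in c[1,d] \cup cd[1,p]$.
If $cd \neq 1$, then by~\eqref{eq:prefix} and Lemma~\ref{lem:overlap} the word $p$ is a prefix of $c$, $cd$ or $(cd)^{\pm\omega}$,
and $y$ is treated symmetrically.

If $cd = 1$, then $dp \in [1,y]$ and $y \in [dp,d]$.
If $dp = y$, then $x = c$.
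Otherwise the paths $[1,y]$ and $[dp,d]$ overlap along $[dp,y]$, so their union is $[1,d]$.
In both cases $p$ is a prefix of $c$ and $y$ is a prefix of $d$.
\end{proof}

\section{Restricting the superset of solutions}

For a pair $(\rho,\sigma) \in \Pairs$ we write $\rho = \alpha w^\omega$, $\sigma = \beta v^\omega$ and $\ell = \ell(\rho,\sigma)$.
It remains to find the $(s,t)$ for which $\rho[s] \circ \sigma[t]\inv$ is a solution.

\subparagraph{Idea}
When $s$ and $t$ are large, each occurrence of the solution runs along one axis and then turns to another.
If consecutive occurrences share an axis, they may cancel heavily.
However, a whole block of such occurrences is read in a graph with at most $2\ell$ edges,
so by bounded cancellation it still leaves its first axis close to its first turn.
The walk can then close up only if some coefficient between two blocks leaves an axis close to a turn.
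This determines $s$ or $t$ up to $\Ocomp(\ell)$, an error that~\eqref{eq:sum} allows us to cover by trying all values.

\subsection{Restricting the pair $(s,t)$}

Let $\Lambda(\sigma)$ consist of $0$ and the numbers $\lcp(u_k,\sigma)$ and $\lcp(u_k\inv,\sigma)$ for all $k$.
The sum of these numbers is at most $2n$.
We call $t \geq 0$ \emph{anchored for $\sigma$} if $|t - \lambda| \leq 6\ell$ for some $\lambda \in \Lambda(\sigma)$.
The same definitions apply to $\rho$.

\begin{lemma}\label{lem:anchor}
A solution of the form $\rho[s] \circ \sigma[t]\inv$ can be written in this form with $s$ anchored for $\rho$ or $t$ anchored for $\sigma$.
\end{lemma}
\begin{proof}
Write the solution as $x = p \circ y\inv$ with $p = \rho[s]$, $y = \sigma[t]$ and $s$ largest possible.
Suppose that neither number is anchored; in particular $s,t > 6\ell$.
Let $A$ and $B$ be the axes of $\rho$ and $\sigma$. Both pass within distance $\ell$ of $1$.
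The path $[1,x]$ reaches $p = xy$ along $A$ and leaves it along $xB$, so $A \neq xB$ by the maximality of $s$.

Occurrence $k$ is $g_k[1,x]$, and we call $z_k = g_k p$ its \emph{turn}.
The walk reaches $z_k$ along one of the axes $g_kA$, $g_kxB$, which we denote by $C_k$, and leaves along the other one, denoted by $D_k$.
Call $k$ \emph{internal} if $D_k = C_{k+1}$.

\medskip\noindent\emph{Claim 1. If $k$ is not internal, then all vertices of $\pi_{D_k}(C_{k+1})$ are at distance more than $2\ell$ from $z_k$,
and all vertices of $\pi_{C_{k+1}}(D_k)$ are at distance more than $2\ell$ from $z_{k+1}$.}

\smallskip
Translate the walk so that the coefficient $u_k$ is spelled starting at $1$.
Then $(D_k,z_k)$ is $(B,y)$ or $(A,p)$; the two cases are alike, so assume the former.
The axis $C_{k+1}$ is $u_kA$ or $u_kB$, so it passes within distance $\ell$ of $u_k$.
By Lemma~\ref{lem:axes}(b), its whole projection on $B$ is within distance $3\ell$ of $\pi_B(u_k)$.
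If this projection came within distance $2\ell$ of $y$, then $\pi_B(u_k) = \sigma[t']$ with $|t - t'| \leq 5\ell$.
Since $t' > \ell$, the lasso $\sigma$ enters and leaves $\sigma[t']$ by edges of $B$, while the path from $\sigma[t']$ to $u_k$ uses no such edge.
So $t' = \lcp(u_k,\sigma)$ and $t$ is anchored, a contradiction.
For the second statement reverse the walk, which replaces $u_k$ by $u_k\inv$.

\medskip\noindent\emph{Claim 2. If $k \leq k'$ and $k, \ldots, k'-1$ are internal, then all vertices of $\pi_{C_k}(D_{k'})$ are within distance $2\ell$ of $z_k$,
and all vertices of $\pi_{D_{k'}}(C_k)$ are within distance $2\ell$ of $z_{k'}$.}

\smallskip
Take the disjoint union of all the different translates of $A$ and $B$, and divide it by the action of $F$.
By Lemma~\ref{lem:axes}(a), the quotient $\Omega$ consists of a cycle spelling $w$ and a cycle spelling $v$,
or of just one cycle if $B$ is a translate of $A$.
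Each translate wraps around one of the cycles.
The vertex $p$ of $A$ and the vertex $p$ of $xB$ have different images in $\Omega$, because only $1$ fixes $p$ and $A \neq xB$.
Glue these two images together.
The resulting graph $\Theta$ is connected and has $L \leq 2\ell$ edges and $L-1$ vertices.
Going around a cycle of $\Omega$ from either of the two glued vertices,
we spell non-trivial elements that preserve the different axes $p\inv A$ and $p\inv xB$.
By Lemma~\ref{lem:axes}(c) they have no common non-trivial power, so they generate a non-cyclic group.
Thus Lemma~\ref{lem:bcc} applies to $\Theta$.

Next, $z_j \neq z_{j+1}$ for every internal $j$.
Otherwise $g_j = g_{j+1}$. If $e_j = e_{j+1}$, this gives $C_{j+1} = C_j \neq D_j$.
If $e_j \neq e_{j+1}$, it gives $u_j = 1$, which is excluded in~\eqref{eq:main}.

Now take any vertex $z'$ of $D_{k'}$ and let $z = \pi_{C_k}(z')$.
Walk from $z$ along $C_k$ to $z_k$, then along $D_k = C_{k+1}$ to $z_{k+1}$, and so on, and finally from $z_{k'}$ along $D_{k'}$ to $z'$.
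Each leg maps to a reduced walk in $\Omega$, and the legs between turns are non-empty.
At each turn, one leg ends at one of the two glued vertices of $\Omega$ and the next leg starts at the \emph{other} one.
So together they form a reduced walk in $\Theta$.
By Lemma~\ref{lem:bcc}, $z_k$ is within distance $2\ell$ of $[z,z']$.
As $z_k \in C_k$, the vertex of $[z,z']$ nearest to $z_k$ is $z$.
This proves the first statement, and the second one is symmetric.

\medskip
If all indices were internal, then $D_m = C_1$, and Claim~2 would make this axis bounded.
So the non-internal indices cut the cyclic sequence of occurrences into blocks $k, \ldots, k'$ as in Claim~2.
List the axes $C_k, D_{k'}$ of all blocks in cyclic order.
On each listed axis, one neighbour projects to within distance $2\ell$ of the corresponding turn, by Claim~2,
and the other projects farther than $2\ell$ from it, by Claim~1.
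This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\subsection{One parameter}

After fixing $t$ and the residue of $s$ modulo $|w|$, we are left with one integer parameter.
The next lemma says that a large value of this parameter can be an isolated solution only because of a coefficient that is long or is a power of $w$.

\begin{lemma}\label{lem:one}
Let $W(I) = w^{e_1I} c_1 \cdots w^{e_mI} c_m$, where each $c_k$ is given as a product of $\Ocomp(1)$ pieces, and let $M \geq 0$.
Let $\kappa$ be the number of indices $k$ with $|c_k| > M$ or $c_k \in \gen w$.
In time $\Ocomp(m)$ we can either establish that $W(i) = 1$ for all $i \in \mathbb Z$,
or list at most $16\kappa$ integers that include every $i$ with $W(i) = 1$ and $|i| \cdot |w| \geq 2M + 4|w|$.
\end{lemma}
\begin{proof}
We read $W$ from the left and keep the part read so far in the form
\begin{equation}\label{eq:normal}
d_0\, w^{n_1I} d_1 \cdots w^{n_rI} d_r \enspace , \qquad n_1, \ldots, n_r \neq 0, \quad d_1, \ldots, d_{r-1} \notin \gen w \enspace .
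\end{equation}
Initially $r = 0$ and $d_0 = 1$.
If $r = 0$ or $d_r \notin \gen w$, we simply append the next factor $w^{e_kI}c_k$.
Otherwise $d_r$ commutes with $w$, so we replace $n_r$ by $n_r + e_k$ and $d_r$ by $d_rc_k$;
if the new $n_r$ is zero, we delete $w^{n_rI}$ and join $d_r$ to $d_{r-1}$.
A word $d_r \in \gen w$ can be stored as one piece, so each step makes $\Ocomp(1)$ multiplications by a piece.
By Lemma~\ref{lem:stack} we obtain the form~\eqref{eq:normal} of $W$, together with all $|d_j|$ and $\pos_w(d_j^{\pm1})$, in time $\Ocomp(m)$.

The $d_j$ are products of disjoint intervals of the sequence $c_1, \ldots, c_m$.
By induction on the steps, a $d_j$ with two or more factors has a factor in $\gen w$.
Hence at most $\kappa$ of the $d_j$ are longer than $M$.

If $r = 0$, then $W(i) = d_0$ for all $i$ and we are done.
Let $r \geq 1$ and $W(i) = 1$.
Put $h_j = d_0 w^{n_1i} d_1 \cdots w^{n_{j-1}i} d_{j-1}$,
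and apply Lemma~\ref{lem:chain} to the subtrees $\{1\}, h_1A_w, \ldots, h_rA_w, \{1\}$.
It gives an index $j$; translate by $h_j\inv$.
Then the two neighbours of $A_w$ contain the vertices $d_{j-1}\inv$ and $w^{n_ji}d_j$, respectively.
Each of them is a single vertex or, by~\eqref{eq:normal} and Lemma~\ref{lem:axes}(a), an axis of period $|w|$ different from $A_w$.
Their projections on $A_w$ intersect and have diameters less than $2|w|$, so
\begin{equation}\label{eq:window}
\bigl|\, n_j i |w| + \pos_w(d_j) - \pos_w(d_{j-1}\inv) \,\bigr| < 4|w| \enspace .
\end{equation}
If $|d_{j-1}|, |d_j| \leq M$, this implies $|i| \cdot |w| < 2M + 4|w|$.
There are at most $2\kappa$ other indices $j$.
For each of them we list the integers $i$ that satisfy~\eqref{eq:window}, of which there are at most $8$.
\end{proof}

\subsection{Algorithm and running time}

We compute $\Pairs$ and the table of Section~\ref{sec:data}. For each $(\rho,\sigma) \in \Pairs$ we then perform two steps.
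\begin{description}
\item[Step 1.] For each $t$ anchored for $\sigma$ and each $0 \leq s \leq 9(t+\ell)$, test $\rho[s]\,\sigma[t]\inv$.
\item[Step 2.] Consider each $0 \leq t \leq \max\Lambda(\sigma) + 6\ell$ and each prefix $w' \neq w$ of $w$
such that $g = w' \sigma[t]\inv$ projects on $A_w$ to $w'$.
We call $(\rho,\sigma,t,w')$ a \emph{line}.
Substituting $X = \alpha w^I g$ in~\eqref{eq:main} gives, up to conjugation, a word $W(I)$ as in Lemma~\ref{lem:one}, with
\begin{equation}\label{eq:coefficients}
\begin{array}{c|cccc}
(e_k,e_{k+1}) & (1,1) & (-1,-1) & (1,-1) & (-1,1) \\ \hline
c_k & g u_k \alpha & \alpha\inv u_k g\inv & g u_k g\inv & \alpha\inv u_k \alpha
\end{array}
\end{equation}
Apply the lemma with $M = 3t + 2\ell$.
If $W(i) = 1$ for all $i$, output $\{\alpha w^i g : i \in \mathbb Z\}$. Otherwise test $\alpha w^i g$ for every listed $i$.
\end{description}
Each tested word that is a solution is output as a singleton.
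Finally we repeat everything for the mirror equation and invert the sets obtained.

\begin{lemma}\label{lem:correct}
The union of the output sets is the solution set of~\eqref{eq:main}.
\end{lemma}
\begin{proof}
Clearly only solutions are output.
Let $x$ be a solution.
By Lemmata~\ref{lem:superset} and~\ref{lem:anchor}, possibly after passing to $x\inv$ and the mirror equation,
we have $x = \rho[s] \circ \sigma[t]\inv$ with $(\rho,\sigma) \in \Pairs$ and $t$ anchored for $\sigma$.
If $s \leq 9(t+\ell)$, then $x$ is found in Step~1.

Otherwise increase $s$ and decrease $t$ for as long as $x$ keeps this form.
We still have $s > 9(t+\ell)$ and $t \leq \max\Lambda(\sigma) + 6\ell$, and now $x$ projects on the axis of $\rho$ to $\rho[s]$.
Write $\rho[s] = \alpha w^i w'$ with $w' \neq w$ a prefix of $w$.
Then $(\rho,\sigma,t,w')$ is a line, $x = \alpha w^i g$, and $i|w| > 9t + 8\ell \geq 2M + 4|w|$.
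So $x$ is found in Step~2.
\end{proof}

\begin{lemma}\label{lem:count}
There are $\Ocomp(n^2)$ lines and $\Ocomp(n^2)$ tests.
\end{lemma}
\begin{proof}
By~\eqref{eq:sum} we have $\ell = \Ocomp(n)$, and we can afford $\Ocomp(n\ell)$ lines and tests for each pair $(\rho,\sigma)$.
A pair has $\Ocomp(n\ell)$ lines.
In Step~1, the values $t \leq 7\ell$ give $\Ocomp(\ell^2)$ tests.
Every other anchored $t$ is within $6\ell$ of some $\lambda \in \Lambda(\sigma)$ with $\lambda > \ell$, and such a $\lambda$ accounts for $\Ocomp(\ell\lambda)$ tests.
As the sum of all $\lambda$ is at most $2n$, Step~1 makes $\Ocomp(n\ell)$ tests for the pair.

For Step~2 we bound the sum of the numbers $\kappa$ over all lines.
That is, we count the combinations of a line and an index $k$ with $|c_k| > M$ or $c_k \in \gen w$. They are of three kinds.

\smallskip\noindent\emph{(i) $|c_k| > M$.}
Since $|\alpha|, |g| \leq t + \ell$, this implies $t < |u_k|$.
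So for a fixed pair $(\rho,\sigma)$ there are at most $\sum_k |u_k| \cdot |w| \leq n\ell$ such combinations.

\smallskip\noindent\emph{(ii) $c_k \in \gen w$ and $(e_k,e_{k+1}) \neq (-1,1)$.}
Fix $(\rho,\sigma)$ and $k$. Then the condition determines the coset $\gen w g$.
This is immediate in the first two columns of~\eqref{eq:coefficients}.
In the third, $u_k \neq 1$ preserves the axis $g\inv A_w$, and we use Lemma~\ref{lem:axes}(c) and~(a).
The coset in turn determines the line, because $t = \dist(g,A_w)$ and $|w'| = \pos_w(g) \bmod |w|$.
So there are at most $m \cdot |\Pairs| = \Ocomp(m^2)$ such combinations altogether.

\smallskip\noindent\emph{(iii) $c_k \in \gen w$ and $(e_k,e_{k+1}) = (-1,1)$.}
Fix $k$. Then $u_k$ is a non-trivial power of $\alpha w \alpha\inv$.
So $\rho$ is $u_k^{\omega}$ or $u_k^{-\omega}$, and there are at most $|w| \leq |u_k|$ choices of $w'$.
It suffices to show that for a fixed $\rho$ there are $\Ocomp(n)$ choices of $(\sigma,t)$,
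as then the total is $\Ocomp(\sum_k n|u_k|) = \Ocomp(n^2)$.

By~\eqref{eq:sum}, there are $\Ocomp(n)$ choices with $t \leq 12\ell$.
If $t > 12\ell$, then $\max\Lambda(\sigma) \geq t - 6\ell > t/2$.
So $q = \sigma[\lceil t/2 \rceil]$ is one of the at most $2n$ non-empty prefixes of the words $u_j^{\pm1}$.
The word $q$ leaves two choices for $t$.
It also determines $\sigma$ by Lemma~\ref{lem:axes}(d), because the size of $\sigma$ is less than $|q|/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:correct}.
Computing $\Pairs$, the table and the anchored numbers, and enumerating the lines, takes time $\Ocomp(n^2)$.
Every tested word is a product of $\Ocomp(1)$ pieces, and all integers involved are polynomial in $n$.
By Lemmata~\ref{lem:stack} and~\ref{lem:one}, each test and each line takes time $\Ocomp(m)$, and it contributes at most one set to the output.
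By Lemma~\ref{lem:count}, the running time is $\Ocomp(n^2m)$ and there are $\Ocomp(n^2)$ sets.
\end{proof}

\end{document}
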